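\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{remark}[defin]{Remark}
\theoremstyle{plain}
\newtheorem{teo}[defin]{Theorem}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{lemma}[defin]{Lemma}
\newtheorem{cor}[defin]{Corollary}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\TJ}{\mathsf{J}}
\newcommand{\MOD}{\mathrm{MOD}}
\newcommand{\JET}{\mathrm{JET}}
\newcommand{\VAL}{\mathrm{VAL}}
\newcommand{\WET}{\mathrm{WET}}
\newcommand{\eqW}{\equiv_{\mathrm W}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\cost}{\operatorname{cost}}

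\title[Computability of Whitney Extensions]{Computability of Whitney Extensions and the Degree of Whitney's Extension Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 03D78; Secondary 03D30, 26E10, 58C25}
\keywords{Whitney Extension Theorems, Computable Analysis, Weihrauch degrees, Glaeser refinement}

\begin{document}

\begin{abstract}
We show that a Whitney jet of any order $m\le\infty$ on a closed set $F\subseteq\RR^n$ can be extended computably, given only negative information about $F$ and a modulus for the compatibility conditions.
We then determine the cost of knowing less.
In particular, for $1\le m<\infty$ and $N=\binom{n+m-1}{m}$, finding a $C^m$ extension of a function from its values on $F$ is Weihrauch equivalent to the $(2N-1)$-th Turing jump if $F$ is given with total information, and to the $2N$-th jump if it is given with negative information.
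\end{abstract}

\maketitle

\section{Introduction}

This paper measures how much information is needed to compute a differentiable extension of a function defined on a closed set $F\subseteq\RR^n$. The framework is the Type-2 Theory of Effectivity. (Algorithms for finite sets in the real RAM model were given by Fefferman and Klartag \cite{FK}.)\smallskip

Whitney's Extension Theorem \cite{whitney} deals with \emph{jets}, that is, families $(f^{(\alpha)})_{|\alpha|\le m}$ of functions on $F$. A jet consists of the derivatives of some $g\in C^m(\RR^n)$ exactly when its Taylor polynomials satisfy certain compatibility conditions.
In \emph{Whitney's extension problem} only the function $f=f^{(0)}$ is prescribed. The extendable $f$ were characterized by Fefferman \cite{Fef}, following work of Glaeser \cite{Gla} and of Bierstone, Milman and Paw\l ucki \cite{BMP}.

The case $m=0$ is the Tietze Theorem, whose computability is due to Weihrauch \cite{WeiTietze}.
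For higher orders the closest earlier result is that of Brun, Gherardi and Marcone \cite{BGM}, announced in \cite{GMP}. They compute an extension of a jet under three assumptions:
1) $F$ is given with total information;
2) $m$ is finite;
3) the Taylor remainders are bounded by $M|x-y|^{m-|\alpha|+1}$ for a given constant $M$, which is more than a $C^m$ function need satisfy.
They ask what happens without 1) and without 2). They conjecture that negative information is insufficient, at least for their type of extension.\smallskip

Our first result, Theorem \ref{T_mod}, removes all three assumptions. Negative information suffices, $m$ may be infinite, and $M$ is replaced by an arbitrary local modulus. Every extension computes such a modulus, so this last datum cannot be weakened.
The conjecture is nevertheless correct for the particular extension of \cite{BGM}, whose degree under negative information we find to be the Turing jump (Proposition \ref{P_stein}). Our extension does not depend linearly on the jet, and this is unavoidable (Remark \ref{R_linear}).

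Our main result, Theorem \ref{T_val}, removes the jet as well and gives the exact Weihrauch degree of Whitney's extension problem for all finite $m\ge1$ and all $n$. The table lists the number of Turing jumps that is necessary and sufficient in each case, with $N=\binom{n+m-1}{m}$.
\begin{center}
\begin{tabular}{l|c|c}
data on $F$ & total information & negative information\\ \hline
jet and modulus, $0\le m\le\infty$ & $0$ & $0$\\
jet only, $1\le m\le\infty$ & $1$ & $2$\\
values only, $1\le m<\infty$ & $2N-1$ & $2N$
\end{tabular}
\end{center}
For instance, some computable function on a computable closed subset of the plane has $C^1$ extensions, and all of them compute $\emptyset'''$.\smallskip

The proofs have three ingredients.

The first is successive approximation, as in the classical proofs of the Open Mapping Theorem and of the Tietze Theorem (see \cite{BG,WeiTietze} for effective treatments). It reduces extension to approximating from above a seminorm equivalent to the trace norm.

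The second is a description of the trace norm by $N$ iterations of one operation on seminorms, each iteration after the first costing two jumps. The operation is dual to Banach's weak$^*$ derivation of subspaces, which Saint-Raymond and Plichko related to the Borel class of inverse operators (see \cite{Ost}).
To count the iterations we use a variant of the Glaeser refinement, together with Fefferman's theorem. The usual stabilization argument \cite{Gla,BMP,Fef} gives $2\binom{n+m}{m}+1$ refinements, and Klartag and Zobin \cite{KZ} showed that $n$ or $n+1$ are needed when $m=1$. Our induction is modelled on these arguments. The new point is to count dimensions of hyperplane sections of ideals, which gives $N$.

The third is a family of nested sets in which each of the $N$ levels codes one quantifier ``there exist infinitely many''. Sets requiring many refinements were constructed for $m=1$ in \cite{KZ}.\smallskip

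The paper is arranged as follows.
Section \ref{S_ca} fixes the representations and proves the approximation lemma.
Section \ref{S_jets} treats jets.
Section \ref{S_ref} describes the trace norm, and Section \ref{S_code} constructs the nested sets.
Section \ref{S_val} combines the two to prove the main result, and Section \ref{S_open} lists some open questions.
Appendix \ref{S_app} checks that the constants in Whitney's theorem are computable.

\section{Computable Analysis}\label{S_ca}

We assume the basic notions of \cite{Wei} and, for Weihrauch reducibility, of \cite{BGP}. The dimension $n\ge1$ is fixed and $e_1,\dots,e_n$ is the standard basis of $\RR^n$.

\subsection{Representations}
\emph{Negative information} about a closed set $F$ is a list of rational open balls whose union is $\RR^n\setminus F$. \emph{Total information} adds a list of the rational open balls meeting $F$, or equivalently, if $F\neq\emptyset$, a dense sequence in $F$.
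As in \cite{BGM}, a continuous function on $F$ is named by a realizer, and $g\in C^m(\RR^n)$ is named by a list of names of all $\partial^\alpha g$ with $|\alpha|\le m$. A function is \emph{computably smooth} if it has a computable name for $m=\infty$.

We write $\TJ^k$ for the map sending $p\in\NN^\NN$ to its $k$-th Turing jump $p^{(k)}$. The following standard facts hold uniformly.
The maximum of a continuous function on a bounded closed set can be approximated from above using negative information, and computed using total information.
One jump converts negative into total information.
One jump computes the supremum and the infimum of a bounded sequence of reals.

\subsection{Jets and fields}
Let $\|u\|_k=\max_{|\alpha|\le k}\sup|\partial^\alpha u|$, and let $J^k_xu$ be the Taylor polynomial of $u$ of order $k$ at $x$.
A \emph{field of order $k$} on $A\subseteq\RR^n$ is any family $P=(P_z)_{z\in A}$ of polynomials of degree at most $k$. An example is $J^ku=(J^k_zu)_z$. We put
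\begin{gather*}
|P_z|_z=\max_{|\alpha|\le k}|\partial^\alpha P_z(z)|,\qquad
\Delta_P(z,w)=\max_{|\alpha|\le k}\frac{|\partial^\alpha(P_z-P_w)(z)|}{|z-w|^{k-|\alpha|}},\\
[P]_A=\sup_{z\ne w\in A}\Delta_P(z,w),\qquad \|P\|_A=\max\Big([P]_A,\ \sup_{z\in A}|P_z|_z\Big),
\end{gather*}
with $\sup\emptyset=0$. By Taylor's formula, $\|J^ku\|_A$ is at most a constant times $\|u\|_k$, and $[J^ku]_{B(x,\delta)}\to0$ as $\delta\to0$ for $u\in C^k$.

Given $m\le\infty$ and $j\in\NN$, let $m_j=m$ if $m$ is finite and $m_j=j$ otherwise. A jet of order $m$ on $F$ determines the fields $P^j_z(x)=\sum_{|\alpha|\le m_j}f^{(\alpha)}(z)(x-z)^\alpha/\alpha!$.

\begin{defin}
A \emph{modulus} for the jet is a map $\mu:\NN^2\to\NN$ such that $\Delta_{P^j}(z,w)\le2^{-i}$ whenever $z,w\in F\cap B(0,i)$ and $0<|z-w|<2^{-\mu(j,i)}$. A \emph{Whitney jet} is a jet that has a modulus.
\end{defin}

The constant $M$ of \cite{BGM} gives $\Delta_{P^j}(z,w)\le M|z-w|$, and hence a modulus. For $m=\infty$ one such constant for each order does the same.

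\begin{defin}
We consider the following problems.
\begin{itemize}
\item $\JET_m$: given $F$ with total information and a Whitney jet of order $m$ on $F$, find $g\in C^m(\RR^n)$ with $\partial^\alpha g=f^{(\alpha)}$ on $F$ for all $|\alpha|\le m$.
\item $\MOD_m$: the same, with a modulus included in the input.
\item $\VAL_m$: given $F$ with total information and a function $f:F\to\RR$ that has an extension in $C^m(\RR^n)$, find such an extension.
\end{itemize}
A superscript $-$ means that $F$ is given with negative information only.
\end{defin}

\subsection{Periodic functions}
Let $\XX^m$ be the space of $C^m$ functions that are $2\pi$-periodic in each variable, with the topology given by the norms $\|\cdot\|_{m_j}$. The set $\TT$ of trigonometric polynomials with rational coefficients is dense in $\XX^m$, and the norms are computable on $\TT$.

Let $Q_0=[-1,1]^n$. To \emph{periodize} a function, we multiply it by a fixed computably smooth cutoff, equal to $1$ near $Q_0$ and supported in $(-2,2)^n$, and extend the product periodically.
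We also fix a computably smooth $\theta$ supported in $[-\frac34,\frac34]^n$ whose translates $\theta_a(x)=\theta(x-a)$ satisfy $\sum_{a\in\ZZ^n}\theta_a^2=1$.

\begin{teo}[Whitney \cite{whitney}; see {\cite[Chapter I]{Mal}}]\label{T_whitney}
For $m\le\infty$, every Whitney jet of order $m$ on a closed set is the jet of a $C^m$ function.
Moreover, there is a computable sequence of positive integers $c_k$ with this property: for every closed $K\subseteq Q_0$ and every Whitney jet of finite order $k$ on $K$, with field $P$, there is $v\in\XX^k$ with $J^kv=P$ on $K$ and $\|v\|_k\le c_k\|P\|_K$.
\end{teo}

The computability of $(c_k)$ is verified in Appendix \ref{S_app}. All our algorithms rest on the next lemma.

\begin{lemma}\label{L_lift}
Let $m\le\infty$, let $Z\subseteq\XX^m$ be a closed subspace, and let $g\in\XX^m$. Let $\sigma_j$ be continuous seminorms on $\XX^m$ that vanish on $Z$, and let $b_j$ be positive integers with
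\begin{equation}\label{E_lift}
\inf_{z\in Z}\|u-z\|_{m_j}\le b_j\,\sigma_j(u)\qquad(u\in\XX^m).
\end{equation}
From $(b_j)$ and a list of the triples $(j,\tau,t)\in\NN\times\TT\times\QQ$ with $\sigma_j(g-\tau)<t$, we can compute a name of some $h\in g+Z$.
\end{lemma}
\begin{proof}
We search successively for $\tau_0,\tau_1,\ldots\in\TT$ such that
\[
\sigma_j(g-\tau_j)<2^{-j}/b_j,\qquad \|\tau_{j+1}-\tau_j\|_{m_j}<2^{-j}.
\]
Both conditions are semidecidable, and $\tau_0$ exists by density.
Once $\tau_j$ is found, (\ref{E_lift}) gives $z_j\in Z$ with $\|g-z_j-\tau_j\|_{m_j}<2^{-j}$. Any element of $\TT$ close enough to $g-z_j$ then serves as $\tau_{j+1}$, so the search succeeds.
The sequence $(\tau_j)$ converges to some $h\in\XX^m$, at a known rate in each norm. Finally $z_j\to g-h$, so $g-h\in Z$.
\end{proof}

\section{Computable Whitney Extension with negative information}\label{S_jets}

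\begin{teo}\label{T_mod}
For all $0\le m\le\infty$ the problem $\MOD_m^-$ is computable. The extension can be taken to be $C^\infty$ on $\RR^n\setminus F$. Conversely, a modulus can be computed from a name of any extension.
\end{teo}
\begin{proof}
Let $K=F\cap Q_0$, for which we have negative information. By Theorem \ref{T_whitney} some $g\in\XX^m$, unknown to the algorithm, has the given jet on $K$. Let $Z$ consist of the elements of $\XX^m$ whose jet of order $m$ vanishes on $K$, and let $\sigma_j(u)=\|J^{m_j}u\|_K$.

We check (\ref{E_lift}) with $b_j=c_k$, where $k=m_j$. Given $u\in\XX^m$, take $v\in\XX^k$ with $J^kv=J^ku$ on $K$ and $\|v\|_k\le c_k\sigma_j(u)$, and let $w=u-v$.
If $m$ is finite then $w\in Z$ and we are done.
If $m=\infty$, it is enough to approximate $w$ in $\|\cdot\|_k$ by elements of $Z$, which is done in the usual way. Take periodic smooth cutoffs $\chi_\delta$, equal to $1$ near $K$ and supported within $\delta$ of $K+2\pi\ZZ^n$, with $\partial^\alpha\chi_\delta=O(\delta^{-|\alpha|})$. On their supports $\partial^\alpha w=o(\delta^{k-|\alpha|})$ uniformly, so $\|\chi_\delta w\|_k\to0$. Sufficiently fine mollifications of $(1-\chi_\delta)w$ belong to $Z$.

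Next we approximate $\sigma_j(g-\tau)=\|P\|_K$ from above, where $P=P^j-J^{m_j}\tau$. From $\mu$ and a bound on $\|\tau\|_{m_j+1}$ we compute rationals $\delta_i>0$ such that $\Delta_P(z,w)\le2^{-i}$ for $z,w\in K$ with $0<|z-w|<\delta_i$. Let
\[
a_i=\max\Big(\sup_{z\in K}|P_z|_z,\ \sup\{\Delta_P(z,w) : z,w\in K,\ |z-w|\ge\delta_i\}\Big).
\]
Both suprema concern continuous functions on compact sets with negative information, so $a_i$ can be approximated from above. Since $a_i\le\|P\|_K\le a_i+2^{-i}$, the same is true of $\|P\|_K=\inf_i(a_i+2^{-i})$.

Lemma \ref{L_lift} now yields a function with the given jet on $K$. After translation we obtain in the same way functions $h_a$ with the given jet on $F\cap(a+Q_0)$, for all $a\in\ZZ^n$. Then $h=\sum_a\theta_a^2h_a$ solves the problem.

For finite $m$ it remains to smooth $h$ outside $F$. Summing small bump functions over the listed balls, we compute a smooth $\rho\ge0$, with all its derivatives, whose zero set is $F$. Fix a computably smooth $\omega$ supported in $[\frac12,2]$ with $\sum_{k\in\ZZ}\omega(2^kt)=1$ for $t>0$. Enumerate the functions $\theta_a^2\cdot\omega(2^k\rho)$ as $(\psi_i)_{i\in\NN}$. They have compact supports disjoint from $F$ and form a locally finite partition of unity on $\RR^n\setminus F$.
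Search for rational polynomials $R_i$ with $\|\psi_i(R_i-h)\|_m<2^{-i}$. The function $h+\sum_i\psi_i(R_i-h)$ has the same jet as $h$ on $F$, and it equals $\sum_i\psi_iR_i$ outside $F$.

For the converse, $\Delta_{J^kg}(z,w)$ is at most $n^k$ times the oscillation of the derivatives of $g$ of order $k$ on the segment from $z$ to $w$. A name of $g$ provides moduli of continuity for these derivatives on every ball.
\end{proof}

The problem $\WET_m$ of \cite{BGM}, for finite $m$, asks for a specific extension, given outside $F$ by Stein's formula \cite{Stein}
\begin{equation}\label{E_stein}
g(x)=\sum_QP_{r_Q}(x)\,\varphi_Q^*(x).
\end{equation}
Here the partition of unity $(\varphi^*_Q)$ and the points $r_Q\in F$ are built from a total name of $F$, and $|x-r_Q|\le18\dist(x,F)$ whenever $\varphi^*_Q(x)\neq0$ \cite[Section 5]{BGM}. The problem $\WET_m^-$ has the same solutions, but $F$ is given with negative information. Its degree was asked for in \cite{BGM}.

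\begin{prop}\label{P_stein}
$\WET_m^-\eqW\TJ^1$ for every finite $m$.
\end{prop}
\begin{proof}
One jump gives total information, and $\WET_m$ is computable by \cite{BGM}.
Conversely, given $p$, let $F=\{40se_1:s\in\NN\}\cup\{(40s+1)e_1:s\notin p'\}$. Prescribe the jet of the constant $1$ on the first set and the zero jet on the second, with $M=1$. Let $x=(40s+1)e_1$. If $s\notin p'$ then $g(x)=0$. Otherwise $\dist(x,F)=1$, every relevant $r_Q$ equals $40se_1$, and $g(x)=1$.
\end{proof}

\begin{remark}\label{R_linear}
Suppose that an operator $E$, linear or not, assigns to each jet on $F$ a single extension, independent of the name of the jet. For a rational ball $B$ let $u_B$ be a computably smooth function that is nonzero exactly on $B$. Then $B$ meets $F$ if and only if $E(J^mu_B|_F)\ne E(0)$, and this is semidecidable. So a realizer of $E$, together with negative information, computes total information about $F$. In this sense the hypothesis of \cite{BGM} is necessary for operators.
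\end{remark}

\begin{prop}\label{P_nomod}
For $1\le m\le\infty$ we have $\JET_m\eqW\TJ^1$ and $\JET_m^-\eqW\TJ^2$.
\end{prop}
\begin{proof}
With total information, the condition defining $\mu(j,i)$ need only be tested on a dense sequence, so it is $\Pi^0_1$. Hence one jump finds a modulus, and Theorem \ref{T_mod} gives both upper bounds.

For the lower bounds, let $R\subseteq\NN^2$ be such that for each $s$ at most one $t$ has $(s,t)\in R$. Let
\[
F=\{2se_1:s\in\NN\}\cup\{(2s+2^{-t})e_1:(s,t)\in R\}.
\]
On $F$ let $f^{(0)}(x)=x_1-2s$ for $x_1\in[2s,2s+1]$, and let $f^{(\alpha)}=0$ for $\alpha\neq0$. This is a Whitney jet because $F$ is discrete.
If $g$ extends it and $(s,t)\in R$, then $\partial_1g(2se_1)=0$, while by the Mean Value Theorem $\partial_1g=1$ at some point within $2^{-t}$ of $2se_1$. So a name of $\partial_1g$ yields, for each $s$, a bound on $t$.

Let $R$ first say that machine $s$ with oracle $p$ halts in exactly $t$ steps. Then $p$ computes total information about $F$, and the bounds give $p'$.
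For $\JET_m^-$ use this relation on the even indices. On the odd indices use a $\Pi^0_1(p)$ relation with unique witnesses whose projection is $p''$. (If membership reads $\exists b\,\forall c\,S$, a witness codes the least $b$ and the least counterexample for each smaller number.) Then $p$ computes negative information about $F$, and the bounds give first $p'$ and then $p''$.
\end{proof}

\section{Refinement of bundles of ideals}\label{S_ref}

From now on $1\le m<\infty$ and $N=\binom{n+m-1}{m}$. Fields have order $m$, we write $J$ for $J^m$, and $C$ denotes constants depending only on $m$ and $n$. In this section $K\subseteq Q_0$ is closed and nonempty.

Define seminorms on $\XX^m$ by
\begin{equation}\label{E_q}
q_0(u)=\max_K|u|,\qquad q_{l+1}(u)=\sup_{r\in\NN}\ \inf_{h\in\XX^m}\big(\|h\|_m+r\,q_l(u-h)\big).
\end{equation}
By induction, $q_l\le\|\cdot\|_m$ and $q_l$ vanishes on $Z_K=\{z\in\XX^m:z|_K=0\}$. Our goal is Theorem \ref{T_norm}, which says that $q_N$ is equivalent to the trace norm, with a constant independent of $K$.

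Let $\PP$ be the space of polynomials of degree at most $m$. For each $x$ it is a ring under the product $R\odot_xS=J_x(RS)$. Let $\HH_x\subseteq\PP$ consist of the polynomials homogeneous of degree $m$ in $\cdot-x$. Its dimension is $N$, which is also the dimension of the space of polynomials of degree at most $m$ on a hyperplane.

A \emph{bundle} $I$ assigns to each $x\in K$ an ideal $I(x)$ of $(\PP,\odot_x)$. A \emph{section} of $I$ over $A\subseteq K$ is a field with $P_z\in I(z)$ for all $z\in A$. No continuity is required.

\begin{defin}
For a bundle $I$, a point $x\in K$ and $R\in\PP$, let
\[
\nu_x(R)=\inf\big\{[P]_{K\cap B(x,\delta)} : \delta>0,\ P\text{ a section of $I$ over }K\cap B(x,\delta),\ P_x=R\big\},
\]
with $\inf\emptyset=\infty$. The \emph{refinement} of $I$ is given by $I'(x)=\{R:\nu_x(R)=0\}$.
\end{defin}

This differs from the Glaeser refinement of \cite{Fef} in using whole sections instead of tuples of bounded length. The function $\nu_x$ is finite on a subspace of $I(x)$ and is a seminorm there. For $u\in\XX^m$ and a section $P$ of $I$ over $K$, we have
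\begin{equation}\label{E_nu}
\nu_x(P_x)\le\|Ju-P\|_K,
\end{equation}
because $[Ju]_{B(x,\delta)}\to0$.

\begin{lemma}\label{L_prod}
If $\nu_x(R)<\infty$ and $S\in\PP$, then $\nu_x(S\odot_xR)\le|S(x)|\,\nu_x(R)$. In particular $I'$ is a bundle.
\end{lemma}
\begin{proof}
Let $P$ be a section near $x$ with $P_x=R$ and $[P]<\infty$. The polynomials $P_w$ are then bounded, and $\tilde P_w=S\odot_wP_w$ is again a section. By the formulas of Taylor and Leibniz,
\begin{align*}
\partial^\alpha(\tilde P_z-\tilde P_w)(z)&=\partial^\alpha\big(S(P_z-P_w)\big)(z)+O(|z-w|^{m-|\alpha|+1})\\
&=S(z)\,\partial^\alpha(P_z-P_w)(z)+O(|z-w|^{m-|\alpha|+1}).
\end{align*}
Hence $[\tilde P]_{K\cap B(x,\delta)}\le|S(x)|\,[P]+O(\delta)$.
\end{proof}

For an ideal $I$ at $x$, let $d(I)$ be the maximum of $\dim I|_L$ over the affine hyperplanes $L$ through $x$. Here $I|_L$ is the space of restrictions to $L$ of the polynomials in $I$.

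\begin{lemma}\label{L_alg}
We have $d(I)\le\dim(I\cap\HH_x)$. If equality holds, there is an affine function $\ell$ with $\ell(x)=0$ such that $\ell\odot_xR\in I$ implies $R\in I+\HH_x$.
\end{lemma}
\begin{proof}
Let $L=\{\ell=0\}$ attain the maximum. Multiplication by $\ell$ in $(\PP,\odot_x)$ has kernel $\HH_x$, so $\ell\odot_xI$ has codimension $\dim(I\cap\HH_x)$ in $I$. It is contained in the kernel of the restriction $I\to I|_L$, which has codimension $d(I)$. This proves the inequality.

In case of equality the two subspaces coincide. If $\ell\odot_xR\in I$, then it vanishes on $L$, so it equals $\ell\odot_xR_1$ for some $R_1\in I$. Thus $R-R_1\in\HH_x$.
\end{proof}

\begin{prop}\label{P_key}
There is a constant $C_0=C_0(m,n)$ with the following property. Let $I$ be a bundle, and let $y$ be a limit of points $z_j\in K\setminus\{y\}$ with $d(I(z_j))\le d(I'(y))$. Then
\begin{equation}\label{E_tame}
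\begin{gathered}
\text{for every $R$ with $\nu_y(R)<\infty$ there is $R'\in I'(y)$ such that}\\
R-R'\in\HH_y\quad\text{and}\quad|R-R'|_y\le C_0\,\nu_y(R).
\end{gathered}
\end{equation}
\end{prop}
\begin{proof}
We may assume $y=0$. Put $V=I'(0)\cap\HH_0$, $r_j=|z_j|$ and $v_j=z_j/r_j$, and choose linear isometries $O_j:\RR^{n-1}\to v_j^\perp$. Define a linear map $\Lambda_j$ from $\PP$ to the polynomials of degree at most $m$ on $\RR^{n-1}$ by
\[
(\Lambda_jR)(\xi)=r_j^{-m}R(z_j+r_jO_j\xi).
\]
The space $E_j=\Lambda_jI(z_j)$ has dimension at most $d(I(z_j))$, hence at most $d(I'(0))$. Passing to a subsequence, we may assume that $v_j\to v$, $O_j\to O$, and $E_j\to E$ in a Grassmannian.

For $R\in\HH_0$ we have $\Lambda_jR\to\Lambda R$, where $(\Lambda R)(\xi)=R(v+O\xi)$. The map $\Lambda$ is an isomorphism of $\HH_0$ onto the polynomials of degree at most $m$ on $\RR^{n-1}$. Its inverse has norm at most $C$, by compactness of the orthogonal group.

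Let $R\in\HH_0$ and $\nu_0(R)<t$. For large $j$ there is $R_j\in I(z_j)$ with $|\partial^\alpha(R_j-R)(z_j)|\le t\,r_j^{m-|\alpha|}$ for all $|\alpha|\le m$. The coefficients of $\Lambda_j(R_j-R)$ are then at most $Ct$. In the limit we get
\begin{equation}\label{E_dist}
\dist(\Lambda R,E)\le C\,\nu_0(R)\qquad(R\in\HH_0).
\end{equation}
In particular $\Lambda V\subseteq E$. Together with Lemma \ref{L_alg} this gives
\[
\dim V\le\dim E\le d(I'(0))\le\dim V.
\]
So $E=\Lambda V$, and (\ref{E_dist}) becomes $\dist(R,V)\le C_0\,\nu_0(R)$ for $R\in\HH_0$. Moreover, equality holds in Lemma \ref{L_alg} for $I'(0)$. Let $\ell$ be as in that lemma.

Now take any $R$ with $\nu_0(R)<\infty$. By Lemma \ref{L_prod}, $\ell\odot_0R\in I'(0)$. Hence $R=R_1+R_2$ with $R_1\in I'(0)$ and $R_2\in\HH_0$, and then $\nu_0(R_2)=\nu_0(R)$. Choose $R_3\in V$ with $|R_2-R_3|_0\le C_0\,\nu_0(R)$ and put $R'=R_1+R_3$.
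\end{proof}

We call $y\in K$ \emph{tame} for $I$ if (\ref{E_tame}) holds. If $I'(y)=I(y)$ then $y$ is tame, with $R'=R$.

\begin{lemma}\label{L_corr}
Let $I$ be a bundle.
\begin{enumerate}[label=(\alph*)]
\item If all points of $K\setminus\{x\}$ near $x$ are tame for $I$, then $I''(x)=I'(x)$.
\item If all points of $K$ are tame for $I$, then for every $u\in\XX^m$ and every section $P$ of $I$ over $K$ there is a section $P'$ of $I'$ with $\|Ju-P'\|_K\le C\|Ju-P\|_K$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose a field $D$ on $A$ has $D_z\in\HH_z$ and $|D_z|_z\le t$ for all $z$. Then $|\partial^\alpha D_w(z)|\le Ct|z-w|^{m-|\alpha|}$ for all $z,w\in A$, and so $\|D\|_A\le Ct$.

(a) Let $R\in I'(x)$ and $t>0$. For a small $\delta$ there is a section $P$ of $I$ over $A=K\cap B(x,\delta)$ with $P_x=R$ and $[P]_A\le t$. Then $\nu_y(P_y)\le t$ for all $y\in A$. Keep $P'_x=R$, and for $y\neq x$ choose $P'_y$ by applying (\ref{E_tame}) to $P_y$. This is a section of $I'$, and $[P']_A\le Ct$ by the observation applied to $D=P-P'$. As $t$ is arbitrary, $R\in I''(x)$.

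(b) Choose $P'_y$ by (\ref{E_tame}) at every point, and use (\ref{E_nu}) and the same observation.
\end{proof}

Let $I_0(x)=\{R\in\PP:R(x)=0\}$ and $I_{l+1}=I_l'$.

\begin{prop}\label{P_stab}
Every point of $K$ is tame for $I_{N-1}$. Consequently $I_{N+1}=I_N$.
\end{prop}
\begin{proof}
We prove by induction on $l$ that if $y$ is not tame for $I_l$, then
\begin{equation}\label{E_drop}
d(I_{l+1}(y))\le N-l-2.
\end{equation}
Such a point has $I_{l+1}(y)\ne I_l(y)$. We claim that it is a limit of points $z\ne y$ with $d(I_l(z))\le N-l-1$.
If $l=0$, then $y$ is not isolated in $K$, and $d(I_0(z))=N-1$ for every $z$.
If $l\geq1$, then by Lemma \ref{L_corr}(a) $y$ is a limit of points $z\neq y$ that are not tame for $I_{l-1}$, and the inductive hypothesis applies to them.

Given the claim, if (\ref{E_drop}) failed then $y$ would be tame by Proposition \ref{P_key}. This completes the induction. For $l=N-1$ the inequality (\ref{E_drop}) is impossible, which proves the first statement. The second follows from Lemma \ref{L_corr}(a).
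\end{proof}

We use Fefferman's theorem in the following form.

\begin{teo}[Fefferman \cite{Fef}; stated in this form in {\cite[Section 3.1]{FL}}]\label{T_fef}
There are $k$ and $C$, depending only on $m$ and $n$, for which the following holds. Let $K$ be compact and $t>0$, and for $x\in K$ let $H(x)$ be a coset of an ideal of $(\PP,\odot_x)$. Assume:
\begin{enumerate}[label=(\roman*)]
\item for all $x_0\in K$, $R_0\in H(x_0)$ and $\varepsilon>0$ there is $\delta>0$ such that, for all $x_1,\dots,x_k\in K\cap B(x_0,\delta)$, there are $R_i\in H(x_i)$ with $|\partial^\alpha(R_i-R_j)(x_i)|\le\varepsilon|x_i-x_j|^{m-|\alpha|}$ for $|\alpha|\le m$ and $0\le i,j\le k$;
\item for all $x_1,\dots,x_k\in K$ there are $R_i\in H(x_i)$ with $|R_i|_{x_i}\le t$ and $|\partial^\alpha(R_i-R_j)(x_i)|\le t|x_i-x_j|^{m-|\alpha|}$ for $|\alpha|\le m$ and $1\le i,j\le k$.
\end{enumerate}
Then there is $h\in C^m(\RR^n)$ with $\|h\|_m\le Ct$ and $J_xh\in H(x)$ for all $x\in K$.
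\end{teo}

\begin{teo}\label{T_norm}
For all $u\in\XX^m$ we have $\inf_{z\in Z_K}\|u-z\|_m\le C\,q_N(u)$.
\end{teo}
\begin{proof}
Let $\pi_l(u)$ be the infimum of $\|Ju-P\|_K$ over the sections $P$ of $I_l$ over $K$. Consider the statements
\begin{enumerate}
\item[(a$_l$)] for each $x\in K$ there is $\kappa$ such that $\dist(J_xu,I_l(x))\le\kappa\,q_l(u)$ for all $u$;
\item[(b$_l$)] $\pi_l\le C\,q_{l+1}$.
\end{enumerate}
Distances are measured in $|\cdot|_x$, and $\kappa$ may depend on $x$, $l$ and $K$. Statement (a$_0$) is clear.

Assume (a$_l$), and let $q_{l+1}(u)<t$. For every $r\geq1$ there is $h_r$ with $\|h_r\|_m<t$ and $q_l(u-h_r)<t/r$. The fields $Jh_r$ lie in the set $\{D:\|D\|_K\le Ct\}$, which is compact for pointwise convergence by Tychonoff's theorem. Let $D$ be a cluster point. By (a$_l$), $J_xu-D_x\in I_l(x)$ for every $x$. Hence $\pi_l(u)\le Ct$, which proves (b$_l$).

Assume (b$_l$), and let $\nu_x$ be the function associated with $I_l$. The space on which $\nu_x$ is finite has finite dimension, and $\nu_x$ is a seminorm on it with kernel $I_{l+1}(x)$. So $\dist(R,I_{l+1}(x))\le\kappa\,\nu_x(R)$ for some $\kappa$ and all $R$ in this space. By (\ref{E_nu}), every section $P$ of $I_l$ satisfies
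\[
\dist(J_xu,I_{l+1}(x))\le|J_xu-P_x|_x+\kappa\,\nu_x(P_x)\le(1+\kappa)\|Ju-P\|_K.
\]
Taking the infimum over $P$ gives (a$_{l+1}$). Thus both statements hold for all $l$.

Proposition \ref{P_stab}, Lemma \ref{L_corr}(b) and (b$_{N-1}$) give $\pi_N\le C\pi_{N-1}\le Cq_N$.
Let $t>\pi_N(u)$ and $H(x)=J_xu+I_N(x)$. Condition (i) of Theorem \ref{T_fef} holds because $I_N'=I_N$ and $[Ju]_{B(x_0,\delta)}\to0$. Condition (ii) holds by the definition of $\pi_N$. The resulting $h$ agrees with $u$ on $K$, since $I_N\subseteq I_0$. After periodizing it we have $u-h\in Z_K$ and $\|h\|_m\le Ct$.
\end{proof}

\section{Coding quantifiers into closed sets}\label{S_code}

For $R\subseteq\NN^{l+1}$ and $j\in\NN$ let $R_j=\{\bar s\in\NN^l:(j,\bar s)\in R\}$. We call $R\subseteq\NN$ \emph{large} if it is infinite, and $R\subseteq\NN^{l+1}$ \emph{large} if $R_j$ is large for infinitely many $j$.
We shall attach to each $R\subseteq\NN^N$ a compact set that determines all derivatives at the origin if $R$ is large, and leaves one of them free otherwise.

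\subsection{Blocks and costs}
Let $t_j=2^{-j}$. A \emph{cell} is a pair $(c,t)$ with $t=t_j$ and $c=\pm te_i$ for some $j$ and $i$. The balls $B(c,t/4)$ of distinct cells are disjoint and do not contain $0$.
A \emph{block} at $(c,t)$ is a compact subset $X$ of the closed ball $\overline B(c,t/8)$. For a polynomial $S$ let
\[
\cost(S,X)=\inf\{\|\psi\|_m:\psi\in C^m(\RR^n),\ \psi=S\text{ on }X,\ \operatorname{supp}\psi\subseteq B(c,t/4)\}.
\]
This is a seminorm in $S$, and it is zero if $S$ vanishes on $X$. Fix a smooth $\chi$ equal to $1$ on $\overline B(0,1/8)$ and supported in $B(0,1/4)$. We need three facts.
\begin{enumerate}[label=(K\arabic*)]
\item\label{K1} $\cost(x^\gamma S,X)\le C\cost(S,X)$ for $|\gamma|\le m$.
\item\label{K2} $\cost(x^\gamma,X)\le Ct^{|\gamma|-m}$ for $|\gamma|\le m+1$.
\item\label{K3} Let $X_0,X_1,\dots$ be blocks at distinct cells. Suppose that $S(0)=0$, that $\cost(S,X_k)\to0$, and that $\kappa>\sup_k\cost(S,X_k)$. Then some $\psi\in C^m(\RR^n)$ with $\|\psi\|_m\le\kappa$ equals $S$ on $\{0\}\cup\bigcup_kX_k$ and vanishes outside the balls of these cells.
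\end{enumerate}
The first is the Leibniz rule. For the second take $\psi=\chi((x-c)/t)\,x^\gamma$. For the third, add up almost optimal functions for the single blocks. Their supports are disjoint and their norms tend to $0$, so the series converges in $\|\cdot\|_m$.

\subsection{Linking two monomials}
Write $\alpha\prec\beta$ if $\alpha_s<\beta_s$ for the last coordinate $s$ in which the multi-indices differ. List the multi-indices of length $m$ as
\[
me_1=\alpha^1\prec\alpha^2\prec\dots\prec\alpha^N=me_n,
\]
and let $\beta^l$ be $\alpha^l$ with its first entry replaced by $0$. Then $\beta^1\prec\dots\prec\beta^N$ are all the multi-indices of length at most $m$ with first entry $0$.

Fix $l<N$. Write $\alpha^l=ae_i+\rho$, where $a\ge1$, $i<n$, and $\rho_s=0$ for $s\le i$. The successor of $\alpha^l$ is $(a-1)e_1+e_{i+1}+\rho$, so
\[
\beta^{l+1}=\rho+e_{i+1}.
\]
Given $0<\varepsilon\le1/16$ and $k\in\NN$, put $t=t_k$ and $\eta=\varepsilon t^{m+1}/m$. Let $U^l_k(\varepsilon)=A_1\times\dots\times A_n$, where
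\begin{gather*}
A_s=\{0\}\quad(s<i),\qquad A_i=\{-t\},\qquad A_{i+1}=\{b\eta:0\le b<\rho_{i+1}\}\cup\{\varepsilon(-t)^a\},\\
A_s=\{b\eta:0\le b\le\rho_s\}\quad(s>i+1),
\end{gather*}
and $b$ ranges over integers. Each $A_s$ has $\rho_s+1$ elements. All points of $U^l_k(\varepsilon)$ lie within $2\varepsilon t$ of $-te_i$, so it is a block at $(-te_i,t)$.

\begin{lemma}\label{L_link}
Let $l<N$, and let $a,i,\rho$ be as above.
\begin{enumerate}[label=(\alph*)]
\item If $S=x^{\beta^{l+1}}-\varepsilon x^{\alpha^l}$, or $S=x^{\beta^{l'}}$ with $l'>l+1$, then $\cost(S,U^l_k(\varepsilon))\le Ct_k$.
\item Suppose that $h\in C^m(\RR^n)$ vanishes on $U^l_k(\varepsilon)$ for all sufficiently large $k$, and that $\partial_i^b\partial^\rho h(0)=0$ for $0\le b\le a$. Then $\partial^{\beta^{l+1}}h(0)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $S_0=x^{\beta^{l+1}}-\varepsilon x^{\alpha^l}=x^\rho(x_{i+1}-\varepsilon x_i^a)$. The polynomials
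\[
x^{\rho-\rho_{i+1}e_{i+1}}(x_{i+1}-\varepsilon x_i^a)\prod_{0\le b<\rho_{i+1}}(x_{i+1}-b\eta)\qquad\text{and}\qquad\prod_{0\le b\le\rho_s}(x_s-b\eta)\quad(s>i+1)
\]
vanish on the block. They differ from $S_0$ and from $x_s^{\rho_s+1}$, respectively, by polynomials of degree at most $m$ with coefficients at most $C\eta$. By \ref{K2}, $S_0$ and $x_s^{\rho_s+1}$ have cost at most $C\eta t^{-m}\le Ct$.

Let $\gamma=\beta^{l'}\succ\rho+e_{i+1}$, and let $s$ be the last coordinate in which these two differ. If $s>i+1$ then $x^\gamma$ is a multiple of $x_s^{\rho_s+1}$. Otherwise it is a multiple of
\[
x_sx^{\rho+e_{i+1}}=x_sS_0+\varepsilon x_sx^{\alpha^l},
\]
where the last monomial has degree $m+1$. In both cases \ref{K1} and \ref{K2} give the bound.

(b) The tensor product divided difference of $h$ on the grid $U^l_k(\varepsilon)$ is zero. Apply the Hermite--Genocchi formula \cite{deB} in each variable. It gives $\int\partial^\rho h\,d\lambda=0$ for a probability measure $\lambda$ on the convex hull of the grid, whose barycenter has as $s$-th coordinate the mean of $A_s$.

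The function $G=\partial^\rho h$ is of class $C^a$, and $G(-te_i)=o(t^a)$ as $k\to\infty$ by hypothesis. Points of the convex hull have the form $-te_i+w$ with $w=O(t^a)$. Since $a\ge1$, we have uniformly
\[
G(-te_i+w)=w\cdot\nabla G(0)+o(t^a).
\]
Integrating, and using $\eta=o(t^a)$, we obtain
\[
0=\frac{\varepsilon(-t)^a}{\rho_{i+1}+1}\,\partial_{i+1}G(0)+o(t^a).
\]
Hence $\partial_{i+1}G(0)=0$.
\end{proof}

\subsection{The nested sets}
Let $\varepsilon_j=2^{-j-4}$. For $1\le l\le N$ and $R\subseteq\NN^l$ we define blocks $X^l_j(R)$ at $(t_je_1,t_j)$, and compact sets
\[
G^l_k(R)=\{0\}\cup\bigcup_{j\ge k}X^l_j(R).
\]
Let $X^1_j(R)=\{t_je_1\}$ if $j\in R$, and $X^1_j(R)=\emptyset$ otherwise. For $l<N$ let
\[
X^{l+1}_j(R)=t_je_1+\Big(G^l_{j+4}(R_j)\cup\bigcup_{k\ge j+4}U^l_k(\varepsilon_j)\Big).
\]
We call $X^l_k(R_j)$ and $U^l_k(\varepsilon_j)$, for $k\ge j+4$, the \emph{sub-blocks} of $X^{l+1}_j(R)$. They lie at distinct cells, whose balls are contained in $\overline B(0,5t_j/64)$. In particular $X^{l+1}_j(R)$ is a block.

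\begin{prop}\label{P_code}
Let $1\le l\le N$ and $R\subseteq\NN^l$.
\begin{enumerate}[label=(\Alph*)]
\item Suppose that $R$ is large and that $h\in C^m(\RR^n)$ vanishes on some $G^l_k(R)$. Then $\partial_1^b\partial^{\beta^{l'}}h(0)=0$ whenever $l'\le l$ and $b+|\beta^{l'}|\le m$.
\item If $l'>l$, then $\cost(x^{\beta^{l'}},X^l_j(R))\to0$ as $j\to\infty$, uniformly in $R$.
\item If $R$ is not large, then $\cost(x^{\alpha^l},X^l_j(R))\to0$ as $j\to\infty$.
\end{enumerate}
\end{prop}
\begin{proof}
For $l=1$, (A) follows from Rolle's Theorem on the first axis. Statement (B) holds because $x^{\beta^{l'}}$ vanishes on that axis, and (C) because almost all blocks are empty. Assume the three statements for some $l<N$, write $\alpha^l=ae_i+\rho$ as before, and let $R\subseteq\NN^{l+1}$.

(A) Let $j\ge k$ be such that $R_j$ is large, and apply (A) at level $l$ to $h_j=h(t_je_1+\cdot)$. It gives $\partial^{\beta^{l'}}h_j(0)=0$ for $l'\le l$.
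It also gives $\partial_i^b\partial^\rho h_j(0)=0$ for $b\le a$. Indeed $\rho=\beta^l$ if $i=1$, and $be_i+\rho$ is one of $\beta^1,\dots,\beta^l$ if $i>1$. By Lemma \ref{L_link}(b), $\partial^{\beta^{l+1}}h_j(0)=0$.

There are infinitely many such $j$. So for each $l'\le l+1$ the function $t\mapsto\partial^{\beta^{l'}}h(te_1)$, which is of class $C^{m-|\beta^{l'}|}$, has zeros accumulating at $0$. Rolle's Theorem concludes.

(B) Let $l'>l+1$. By (B) at level $l$ and Lemma \ref{L_link}(a), the cost of $x^{\beta^{l'}}$ on the sub-blocks of index $k$ is bounded by a null sequence in $k$ that does not depend on $j$ or $R$. Apply \ref{K3} to the sub-blocks and translate by $t_je_1$. The translation does not change $x^{\beta^{l'}}$, so its cost on $X_j^{l+1}(R)$ is at most the supremum of that null sequence over $k\ge j+4$.

(C) For all but finitely many $j$ the set $R_j$ is not large. Fix such a $j$ and let $S=x^{\beta^{l+1}}-\varepsilon_jx^{\alpha^l}$.
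On $U^l_k(\varepsilon_j)$ the cost of $S$ is at most $Ct_k$. On $X^l_k(R_j)$ it is at most
\[
\kappa_k+\varepsilon_j\cost(x^{\alpha^l},X^l_k(R_j)),
\]
where $(\kappa_k)$ is a null sequence, independent of $j$, given by (B) at level $l$. The second term tends to $0$ as $k\to\infty$ by (C) at level $l$, and it never exceeds $C\varepsilon_j$ by \ref{K2}.

Thus \ref{K3} applies. It gives a function $\psi_j$, supported in $B(0,t_j/4)$ and equal to $S$ on $X^{l+1}_j(R)-t_je_1$, with $\|\psi_j\|_m\to0$ as $j\to\infty$. The function
\[
\psi_j+\varepsilon_j\,\chi(x/t_j)\,x^{\alpha^l}
\]
equals $x^{\beta^{l+1}}$ on the same set. Its second term has norm at most $C\varepsilon_j$, because $|\alpha^l|=m$. Translating by $t_je_1$ we find $\cost(x^{\beta^{l+1}},X^{l+1}_j(R))\to0$. Since $x^{\alpha^{l+1}}$ is a multiple of $x^{\beta^{l+1}}$, we conclude by \ref{K1}.
\end{proof}

Write $G(R)=G^N_0(R)$. This set is contained in $\overline B(0,9/8)$.

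\begin{lemma}\label{L_names}
Total information about $G(R)$ can be computed from the characteristic function of $R$. Negative information can be computed from an enumeration of $\NN^N\setminus R$.
\end{lemma}
\begin{proof}
Omit, at every depth of the construction, all blocks of index greater than $k$. What remains is a finite set of rational points, computable from $R$ and within Hausdorff distance $2^{1-k}$ of $G(R)$. This proves the first claim.

For the second, $G(R)$ arises from the computable set $G(\NN^N)$ by deleting at most one point for each $(j_N,\dots,j_1)\notin R$. This point is a translate of the block $X^1_{j_1}$, its position is computable from the tuple, and it is the only point of $G(\NN^N)$ in the ball of radius $t_{j_1}/4$ around it.
\end{proof}

\section{The degree of Whitney's extension problem}\label{S_val}

\begin{teo}\label{T_val}
Let $n\ge1$, $1\le m<\infty$ and $N=\binom{n+m-1}{m}$. Then
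\[
\VAL_m\eqW\TJ^{2N-1}\qquad\text{and}\qquad\VAL_m^-\eqW\TJ^{2N}.
\]
\end{teo}
\begin{proof}
\emph{Upper bounds.} One jump converts negative into total information, so it is enough to treat $\VAL_m$. Let $p$ be a name of $(F,f)$, and let $K=(F\cap Q_0)\cup\partial Q_0$.
From $p$ we compute total information about $K$. A dense sequence consists of the rational points of $\partial Q_0$ and of those points of a dense sequence in $F$ that lie in the interior of $Q_0$.

Let $g\in\XX^m$ be the periodization of $\theta$ times some $C^m$ extension of $f$. It equals $\theta f$ on $F\cap Q_0$ and vanishes near $\partial Q_0$, so $p$ computes a name of $g|_K$. We claim that for $l\geq1$ the numbers $q_l(g-\tau)$, $\tau\in\TT$, are uniformly computable from $p^{(2l-1)}$.

For $l=1$ we show that $p$ computes the inner infimum in (\ref{E_q}) for $u=g-\tau$. Taking $h=0$ shows that the infimum may be restricted to $\|h\|_m\le B$, for any integer $B>r\,q_0(u)$. The $k$-th Fej\'er mean $h_k$ of $h$ satisfies
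\[
\|h_k\|_m\le\|h\|_m,\qquad\|h_k-h\|_0\le\delta_k\|h\|_1,
\]
where $(\delta_k)$ is a computable null sequence. So the infimum is within $rB\delta_k$ of the minimum over the trigonometric polynomials $h$ of degree at most $k$ in each variable with $\|h\|_m\le B$. This is the minimum of a $p$-computable function over a computable ball of finite dimension, and hence is computable from $p$. One jump then gives the supremum over $r$.

For the inductive step, continuity of $q_l$ gives
\[
q_{l+1}(g-\tau)=\sup_r\ \inf_{\tau'\in\TT}\big(\|\tau'\|_m+r\,q_l(g-\tau-\tau')\big).
\]
The infimum and the supremum cost one jump each. This proves the claim.

By Theorem \ref{T_norm} we can apply Lemma \ref{L_lift} with $Z=Z_K$, $\sigma_j=q_N$, and all $b_j$ equal to one integer depending only on $m$ and $n$. Thus $p^{(2N-1)}$ computes a $C^m$ function equal to $\theta f$ on $F\cap Q_0$. After translation it computes, uniformly in $a\in\ZZ^n$, functions $h_a$ equal to $\theta_af$ on $F\cap(a+Q_0)$. Then $\sum_a\theta_ah_a$ extends $f$.\smallskip

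\emph{Lower bounds.} Let $k=2N-1$ in the case of $\VAL_m$, and $k=2N$ in the case of $\VAL_m^-$. Given $p\in\NN^\NN$, both $p^{(k)}$ and its complement are $\Pi^0_{k+1}(p)$.
By the normal form of Kreisel, Shoenfield and Wang (see \cite[\S14.8]{Rog}), every $\Pi^0_{i+2}$ relation can be written as ``for infinitely many $j$'' followed by a $\Pi^0_i$ relation, uniformly in the oracle. Applying this $N$ times, we obtain sets $R^s,T^s\subseteq\NN^N$, for $s\in\NN$, such that
\[
s\in p^{(k)}\iff R^s\text{ is large}\iff T^s\text{ is not large}.
\]
They are uniformly decidable in $p$ if $k=2N-1$, and uniformly $\Pi^0_1(p)$ if $k=2N$.

Let $F_s=G(R^s)\cup(-G(T^s))$. Define $f_s=x_n^m$ on $G(R^s)$ and $f_s=0$ on $-G(T^s)$. The two parts meet only at $0$, and elsewhere they are told apart by the sign of $x_1$. Since also $|f_s(x)|\le|x|^m$, the function $f_s$ is computable on $F_s$.

We check that $f_s$ has a $C^m$ extension. If $R^s$ is not large, Proposition \ref{P_code}(C) and \ref{K3} give $\psi\in C^m(\RR^n)$ that equals $x_n^m$ on $G(R^s)$ and vanishes for $x_1\le0$. This $\psi$ extends $f_s$. If $T^s$ is not large, take the corresponding $\psi$ for $T^s$. Then $x_n^m-(-1)^m\psi(-x)$ extends $f_s$. In both cases we may cut off the extension so that it is supported in $B(0,2)$.

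Now let $h$ be any $C^m$ extension of $f_s$. If $R^s$ is large, then Proposition \ref{P_code}(A) for $h-x_n^m$ gives $\partial_n^mh(0)=m!$. If $T^s$ is large, the same statement for $h(-x)$ gives $\partial_n^mh(0)=0$.

Finally let $F=\bigcup_s(4se_1+F_s)$, and let $f(4se_1+x)=f_s(x)$ for $x\in F_s$. By Lemma \ref{L_names}, $p$ computes a name of $(F,f)$ of the required kind. The translated extensions have disjoint supports, so $f$ has a $C^m$ extension. For every such extension $g$, the number $\partial_n^mg(4se_1)$ is $m!$ if $s\in p^{(k)}$ and $0$ otherwise. Hence a name of $g$ computes $p^{(k)}$.
\end{proof}

\begin{cor}
Let $F\subseteq\RR^n$ have a computable total name, and let $f:F\to\RR$ be computable. If $f$ has a $C^m$ extension, then it has one with a name computable from $\emptyset^{(2N-1)}$. For some such $F$ and $f$, every name of every $C^m$ extension computes $\emptyset^{(2N-1)}$.
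\end{cor}

\section{Open questions}\label{S_open}

Theorem \ref{T_val} concerns finite orders only. For $n\ge2$ the number of jumps tends to infinity with $m$, which suggests asking for the degree of $\VAL_\infty$. In particular, we do not know whether every computable function on a computable closed set that has a $C^\infty$ extension has an arithmetical one.

A second question concerns resources. The algorithm of Theorem \ref{T_mod} uses unbounded searches, and it would be interesting to know under which bounds on the input an extension can be computed in polynomial time.

\appendix
\section{The constants in Theorem \ref{T_whitney}}\label{S_app}

We may assume $K\ne\emptyset$. Take the cubes, the partition of unity and the points $r_Q\in K$ of \cite[Sections 3--5]{BGM}. Define $v$ by the formula (\ref{E_stein}) outside $K$, and by $v(x)=P_x(x)$ on $K$. The classical proof of Whitney's theorem shows that $v\in C^k(\RR^n)$ and $J^kv=P$ on $K$, so only the size of the constant is at issue.

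Let $x\notin K$, let $y\in K$ be nearest to $x$, and let $\delta=|x-y|$. By \cite{BGM}, $x$ lies in the support of at most $N_n=\lceil197\sqrt n\rceil^n$ functions $\varphi_Q^*$. For each of them,
\[
\diam Q>\delta/7,\qquad|x-r_Q|\le18\delta,\qquad|\partial^\beta\varphi_Q^*(x)|\le B_\beta(\diam Q)^{-|\beta|},
\]
where $B_\beta$ is computable from $\beta$. Expanding at $r_Q$, and using $|r_Q-y|\le19\delta$ and $\sum_\beta1/\beta!\le3^n$, we get
\[
|\partial^\gamma(P_{r_Q}-P_y)(x)|\le3^n(19\delta)^{k-|\gamma|}[P]_K\qquad(|\gamma|\le k).
\]
Outside $K$ we have $v-P_y=\sum_Q(P_{r_Q}-P_y)\varphi^*_Q$. For $|\alpha|\le k$ the Leibniz rule therefore gives
\[
|\partial^\alpha(v-P_y)(x)|\le3^n19^kN_n\sum_{\beta\le\alpha}\binom\alpha\beta7^{|\beta|}B_\beta\;\delta^{k-|\alpha|}[P]_K.
\]
Moreover $|\partial^\alpha P_y(x)|\le3^n\max(1,\delta)^k|P_y|_y$. On $[-2,2]^n$ we have $\delta\le3\sqrt n$, so there the derivatives of $v$ of order at most $k$ are bounded by $\|P\|_K$ times a number computable from $k$. Periodizing multiplies this bound by another computable factor.

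\end{document}
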